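\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Cohomological dimension and residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05 (primary); 20F36, 20F65, 16E10 (secondary)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\TF}{\mathrm{F}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
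\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sal}{Sal}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We construct a finitely presented group whose cohomological dimension is $3$ over every field and $4$ over $\ZZ$. More generally, we determine which finiteness conditions force the integral dimension of a group to be attained over a field. If the largest dimension over a field is $d$, type $\FP_d$ is sufficient, and the same holds over any noetherian ring with respect to its residue fields. For every $d\ge 2$, type $\TF_{d-1}$ is not sufficient, even for subgroups of right-angled Artin groups. We also obtain a finitely presented group of dimension $4$ over every local ring and of dimension $5$ over every ring $\ZZ[1/m]$.
\end{abstract}

\maketitle

\section*{Introduction}

Many homological questions over a commutative noetherian ring can be decided one residue field at a time. The cohomological dimension $\cd_R G$ of a group $G$ depends on the ring $R$ of coefficients, and one would like to know whether it is determined by its values over fields. For groups of type $\FP$ it is a classical fact that $\cd_\ZZ G=\cd_k G$ for some field $k$; see \cite{Bi,DL}. For arbitrary groups this is false. Starting from an infinitely generated Coxeter group, Dicks and Leary \cite{DL} obtained a group of dimension three over $\ZZ$ and two over every field. The usual embedding into a group with two generators turns it into a finitely generated example.

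These results leave undecided the finitely presented groups, and all the finiteness conditions between finite presentation and type $\FP$. We know of no finitely presented example in the literature. In this paper we settle the whole range. Suppose that the largest dimension of $G$ over a field is $d$. Then $\cd_\ZZ G$ is $d$ or $d+1$, and it is $d$ if $G$ is of type $\FP_d$ (Theorem \ref{detect}). In the opposite direction, for each $d\ge2$ there is a group of type $\TF_{d-1}$ with dimension $d$ over every field and $d+1$ over $\ZZ$ (Theorem \ref{main}). It is a subgroup of a right-angled Artin group, and we compute its dimension over every commutative ring. For $d=3$ it is finitely presented, and no finitely presented example has smaller dimension.

In these groups the extra dimension comes from a specialization in $\spec R$ along which the residue characteristic changes, so it is visible over a ring $\ZZ_{(p)}$. This might suggest that local rings should replace fields. We show that they are not sufficient either, already for finitely presented groups (Corollary \ref{nonlocal}). We also characterize the commutative rings over which residue fields determine the dimension of all finitely presented groups (Corollary \ref{rings}).

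Several of our tools are borrowed. The reduction to residue fields is the noetherian induction by which these fields are shown to generate the derived category in \cite{Ne} and \cite[Proposition 4.4]{AJS}. The ambient groups are graph-wreath products in the sense of Kropholler and Martino \cite{KM}, and we use the Morse theory of Bestvina and Brady \cite{BB} on them. To bound the dimension of the kernel of a map to $\ZZ$ we cut a coinduced module into two halves, a method due to Fisher \cite{Fi} and developed in \cite{FIK}. A related comparison between fields and $\ZZ$, for finiteness properties instead of dimension, is made by R.~Kropholler in \cite{Kr}.

The paper is arranged as follows. The first section fixes notation and collects the results that we quote. The second contains the positive results. In the third we compute the cohomology of a right-angled Artin group, possibly extended by a translation, with coefficients in the halves of a coinduced module. The fourth constructs the main examples. The last section treats local rings by means of Sapir's aspherical version of the Higman embedding theorem.

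We do not know the least dimension in which local rings fail to determine the dimension of a finitely presented group.

\section{Notation and preliminary facts}

\begin{para}\label{dim}\textbf{Dimension and finiteness.}
Rings of coefficients are commutative and non-zero. The dimension $\cd_R G$ is the projective dimension of the trivial $RG$-module $R$. Equivalently, it is the supremum of the $n$ such that $H^n(G;M)\ne0$ for some $RG$-module $M$. It does not increase when $G$ is replaced by a subgroup or $R$ by an $R$-algebra. Over a field it depends only on the characteristic. Writing $k(\ip)$ for the residue field at $\ip$, we put
\[
\delta_R(G):=\sup\{\cd_{k(\ip)}G \mid \ip\in\spec R\}\le\cd_R G .
\]
Thus $\delta_\ZZ(G)$ is the supremum of the dimensions of $G$ over all fields.

The group $G$ is of type $\FP_n(R)$ if $R$ has a free $RG$-resolution that is finitely generated in degrees $\le n$. It is of type $\FP(R)$ if $R$ has a finite resolution by finitely generated projective modules. We omit $R$ when it is $\ZZ$. If $\cd_RG$ is finite and the functors $H^i(G;-)$ commute with filtered colimits of $RG$-modules, then $G$ is of type $\FP(R)$ \cite[Theorem 1.3]{Bi}. Type $\TF_n$ means that there is a classifying space with finite $n$-skeleton. For $n=1$ it is equivalent to $\FP_1$, and for $n\ge2$ to $\FP_n$ together with finite presentation.

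We say that $R$ has \emph{locally constant characteristic} if the characteristic of $k(\ip)$ is a locally constant function on $\spec R$. By quasi-compactness, this means that $R$ is a finite product of $\QQ$-algebras and rings of positive characteristic.
\end{para}

\begin{para}\label{raag}\textbf{Right-angled Artin groups.}
Let $L$ be a flag complex, not necessarily finite. The group $A_L$ is generated by the vertices of $L$, subject to the relations that adjacent vertices commute. Its Salvetti complex $\Sal(L)$ has one vertex and a $(j+1)$-cube for each $j$-simplex of $L$. It is a classifying space for $A_L$: see \cite{CD} for finite $L$, and pass to the union over finite full subcomplexes in general. The link of its vertex has two vertices $v^+,v^-$ for each vertex $v$ of $L$, and its simplices are the simplices of $L$ with a choice of signs. The kernel of the homomorphism $A_L\to\ZZ$ that sends every vertex to $1$ is the Bestvina--Brady group $B_L$.

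We will use two facts about a finite connected cube complex $X$.
\begin{enumerate}
\item Suppose that a combinatorial map $X\to\Sal(L)$ identifies each vertex link of $X$ with a full subcomplex of the link of $\Sal(L)$. Then $X$ is non-positively curved, hence aspherical, and $\pi_1X\to A_L$ is injective \cite[\S2]{HW}.
\item Suppose that $X$ is aspherical and that $\phi\colon\pi_1X\to\ZZ$ is onto. Let $h\colon\widetilde X\to\RR$ be $\phi$-equivariant, affine on cubes and non-constant on edges. If all the ascending and descending links of $h$ are $(n-1)$-connected, where $n\ge1$, then $\ker\phi$ is of type $\TF_n$ \cite[Theorem 4.1]{BB}.
\end{enumerate}
Here the ascending (descending) link at a vertex is the part of its link given by the cubes on which $h$ has its minimum (maximum) at that vertex.
\end{para}

\begin{para}\label{blocks}\textbf{Telescopes.}
Fix $d\ge2$. Given $m\ge1$, choose a triangulated $(d-1)$-sphere $\Sigma$ with simplicial maps of degrees $1$ and $m$ to the boundary $\partial\Delta^d$ of a simplex. Glue their simplicial mapping cylinders along $\Sigma$. The result is a finite $d$-dimensional simplicial complex $P(m)$ containing two disjoint copies of $\partial\Delta^d$. We call the target of the first map the \emph{entrance} and the target of the second the \emph{exit}. The inclusion of the exit is a homotopy equivalence, and the inclusion of the entrance has degree $m$.

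For a sequence $\mathbf q=(q_0,q_1,\dots)$ of positive integers put
\[
\ZZ_{\mathbf q}:=\varinjlim\bigl(\ZZ\xrightarrow{q_0}\ZZ\xrightarrow{q_1}\ZZ\to\cdots\bigr).
\]
Gluing the exit of each $P(q_n)$ to the entrance of $P(q_{n+1})$ gives a $d$-dimensional complex whose reduced homology is $\ZZ_{\mathbf q}$, concentrated in degree $d-1$.
\end{para}

The next statement is a form of a lemma of Bass \cite[Lemma 1.3]{Ba}.

\begin{lem}\label{bass}
We have $\Ext^1_\ZZ(\ZZ_{\mathbf q},M)=0$ for every $R$-module $M$ if, and only if, for each $n$ the descending chain of ideals $q_nq_{n+1}\cdots q_jR$, $j\ge n$, is eventually constant.
\end{lem}

\begin{proof}
The usual presentation of $\ZZ_{\mathbf q}$ identifies the $\Ext$ group with the cokernel of
\[
\prod_{n\ge0}M\lto\prod_{n\ge0}M,\qquad (m_n)\longmapsto(m_n-q_nm_{n+1}).
\]
This is $\varprojlim^1$ of the tower with terms $M$ and transition maps $q_n$. If the chains are eventually constant, the tower satisfies the Mittag-Leffler condition and the group vanishes.

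Conversely, take $M=R[x]$ and solve the equations $m_n-q_nm_{n+1}=x^n$. With $Q_j:=q_0\cdots q_{j-1}$ we get
\[
m_0=\sum_{j<l}Q_jx^j+Q_lm_l\qquad\text{for all }l .
\]
Comparing the coefficients of $x^j$, for $j>\deg m_0$, gives $Q_j\in Q_lR$ for all $l>j$. This is the assertion for $n=0$. The other cases follow because omitting initial terms of $\mathbf q$ does not change $\ZZ_{\mathbf q}$.
\end{proof}

\begin{cor}\label{open}
For an integer $q\ge2$ the following are equivalent:
\begin{enumerate}
\item $\Ext^1_\ZZ(\ZZ[1/q],M)=0$ for every $R$-module $M$.
\item There is an idempotent $e\in R$ such that $q$ is invertible in $eR$ and nilpotent in $(1-e)R$.
\item The closed subset $V(q)\subset\spec R$ is open.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{bass}, (1) says that the chain $q^jR$ is eventually constant. In that case $q^j=cq^{2j}$ for some $j\ge1$ and $c\in R$, and $e=cq^j$ is as in (2). The converse is clear. Conditions (2) and (3) are equivalent by the correspondence between idempotents and subsets that are both open and closed.
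\end{proof}

\section{Detection by residue fields}

\begin{prop}\label{bound}
For every group $G$ and every ring $R$ we have
\[
\delta_R(G)\le\cd_RG\le\delta_R(G)+1 .
\]
If $R$ has locally constant characteristic, then $\cd_RG=\delta_R(G)$.
\end{prop}

\begin{proof}
We may assume that $d:=\delta_R(G)$ is finite. Let $S$ be the set of prime numbers that are not invertible in $R$. These are its positive residue characteristics, so $\cd_{\FF_p}G\le d$ for $p\in S$.

If $R$ has characteristic $m>0$, the prime divisors of $m$ belong to $S$. Every $RG$-module then has a finite filtration whose quotients are $\FF_pG$-modules with $p\in S$, and so $\cd_RG\le d$. If $R$ is a $\QQ$-algebra, $\cd_RG\le\cd_\QQ G=d$. Taking finite products gives the last assertion.

It remains to prove the upper bound when $\ZZ\subset R$. Then $R\otimes\QQ\ne0$, so $\cd_\QQ G\le d$. The ring $R$ is an algebra over $D:=\ZZ[1/p\mid p\notin S]$, and it suffices to bound $\cd_DG$. Consider the exact sequence of trivial modules
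\[
0\lto D\lto\QQ\lto\QQ/D\lto0 .
\]
The $DG$-modules $\QQ G$ and $\FF_pG$, $p\in S$, have projective dimension at most one. Hence $\QQ$ and these $\FF_p$ have projective dimension at most $d+1$ over $DG$. By Auslander's lemma \cite[Proposition 3]{Au} the same holds for $\QQ/D$, which is the union of an ascending chain with quotients $\FF_p$, $p\in S$. The sequence gives $\cd_DG\le d+1$.
\end{proof}

\begin{lem}\label{homology}
Let $R$ be noetherian and $d:=\delta_R(G)<\infty$. Then $H_i(G;N)=0$ for every $RG$-module $N$ and every $i>d$.
\end{lem}

\begin{proof}
Suppose not. Choose an ideal $I\subset R$ maximal among those that annihilate some module with non-zero homology above degree $d$, and let $N$ be such a module. The ideal $I$ is prime. Indeed, it is proper, and if $ab\in I$ with $a,b\notin I$, then $aN$ and $N/aN$ are annihilated by strictly larger ideals, which is incompatible with the long exact sequence of homology.

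Write $I=\ip$ and consider $u\colon N\to N\otimes_Rk(\ip)$. Its kernel and cokernel are filtered unions of $RG$-submodules annihilated by ideals strictly containing $\ip$. Homology commutes with filtered colimits, so they have no homology above degree $d$. Neither has the target of $u$, because $\cd_{k(\ip)}G\le d$. The long exact sequences give the same vanishing for the image of $u$, and then for $N$. This is a contradiction.
\end{proof}

The following fact is due to J\o ndrup \cite{Jo}. We recall its short proof.

\begin{lem}\label{flat}
Let $\Lambda\subset\Lambda'$ be an inclusion of rings, not necessarily commutative. Let $M$ be a finitely generated flat $\Lambda$-module. If $\Lambda'\otimes_\Lambda M$ is projective, then $M$ is projective.
\end{lem}

\begin{proof}
Write $M=F/N$ with $F$ free of finite rank, and regard $F$ as a subset of $F':=\Lambda'\otimes_\Lambda F$. The submodule $\Lambda'N$ is a direct summand of $F'$, so it is generated by finitely many elements $n_1,\dots,n_r$ of $N$. As $M$ is flat, there is a $\Lambda$-linear map $\theta\colon F\to N$ fixing all the $n_j$ \cite[Theorem 4.23]{La}. Its extension to $F'$ is the identity on $\Lambda'N$. Therefore $\theta$ is a retraction onto $N$.
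\end{proof}

\begin{thm}\label{detect}
Let $R$ be a noetherian ring and $G$ a group with $d:=\delta_R(G)<\infty$. If $G$ is of type $\FP_d(R)$, then $\cd_RG=d$ and $G$ is of type $\FP(R)$.
\end{thm}

\begin{proof}
Take a free resolution $F_\bullet\to R$ that is finitely generated in degrees $\le d$, and put $\Omega:=\coker(F_{d+1}\to F_d)$. This module is finitely generated. It is flat, because $\Tor_1^{RG}(N,\Omega)=H_{d+1}(G;N)=0$ by Lemma \ref{homology}.

Let $0=\iq_1\cap\dots\cap\iq_r$ be a primary decomposition in $R$, with radicals $\ip_i$. Then $R$ embeds in the artinian ring $R':=\prod_i(R/\iq_i)_{\ip_i}$, whose residue fields are the $k(\ip_i)$. By Proposition \ref{bound}, $\cd_{R'}G\le d$. The resolution $F_\bullet$ splits over $R$, so $R'\otimes_RF_\bullet$ is a free resolution of $R'$. It follows that $R'\otimes_R\Omega$ is projective over $R'G$. Lemma \ref{flat}, applied to $RG\subset R'G$, shows that $\Omega$ is projective.
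\end{proof}

\section{Cohomology with half-bounded coefficients}

\begin{para}\label{halves}\textbf{The two halves of a coinduced module.}
Let $\phi\colon G\to\ZZ$ be an epimorphism with kernel $K$, and let $M$ be an $RK$-module. The module $\Coind M$ consists of the functions $f\colon G\to M$ such that $f(kx)=kf(x)$ for $k\in K$, with the action $(gf)(x)=f(xg)$. Let $M^+$ and $M^-$ be the submodules of functions on whose support $\phi$ is bounded below and above, respectively. Their intersection is the induced module. Cutting a function at $\phi=0$, we obtain a natural exact sequence of $RG$-modules
\begin{equation}\label{cut}
0\lto RG\otimes_{RK}M\lto M^+\oplus M^-\lto\Coind M\lto0 .
\end{equation}
By Shapiro's lemma, $H^*(G;\Coind M)=H^*(K;M)$.
\end{para}

\begin{lem}\label{invert}
Let $g\in G$ satisfy $\phi(g)\ne0$, and let $r\in R$ be invertible or nilpotent. Then $g-r$ acts bijectively on $M^+$ and on $M^-$.
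\end{lem}

\begin{proof}
If $r$ is nilpotent, $g-r$ is a unit of $RG$. If $r$ is invertible, write
\[
g-r=-r(1-r^{-1}g)=g(1-rg^{-1}).
\]
One of the operators $r^{-1}g$ and $rg^{-1}$, call it $w$, moves supports in the direction of increasing $\phi$. For $f\in M^+$ the sum $\sum_{n\ge0}w^nf$ is finite at each point of $G$ and belongs to $M^+$. It provides an inverse of $1-w$. For $M^-$ use the other operator.
\end{proof}

\begin{para}\label{res}\textbf{A resolution.}
Let $L$ be a flag complex of dimension $d\ge2$. Let $\pi$ be a trivial or infinite cyclic group that acts on $L$, freely on the set of simplices. Put $G:=A_L\rtimes\pi$. The cellular chain complex of the universal cover of $\Sal(L)$ is a resolution of $\ZZ$ by the $\ZZ G$-modules
\[
E_0=\ZZ[G/\pi],\qquad E_{j+1}=\ZZ G\otimes_{\ZZ\pi}C_j(L)\quad(0\le j\le d).
\]
Its differential is
\begin{equation}\label{diff}
\partial[v_0,\dots,v_j]=\sum_{i=0}^j(-1)^i(v_i-1)[v_0,\dots,\widehat{v_i},\dots,v_j],
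\end{equation}
where the empty bracket is the trivial coset. The modules $E_{j+1}$ are free, so they form a free resolution of length $d$ of the module $J$ in the exact sequence
\begin{equation}\label{aug}
0\lto J\lto\ZZ[G/\pi]\lto\ZZ\lto0 .
\end{equation}
The middle term has projective dimension at most one. In particular, $\cd_\ZZ G\le d+1$.
\end{para}

The rescaling in the next proof is familiar from the computation of the homology of $A_L$ with coefficients in a division ring, compare \cite{FHL}.

\begin{lem}\label{rescale}
Let $N$ be a $G$-module on which $v-1$ acts bijectively for every vertex $v$ of $L$. Then, for all $j$,
\[
\Ext^j_{\ZZ G}(J,N)\cong H^j\bigl(\Hom_{\ZZ\pi}(C_\bullet(L),N)\bigr).
\]
\end{lem}

\begin{proof}
Both sides are computed by the groups $\Hom_{\ZZ\pi}(C_j(L),N)$. On the right the differential is the simplicial coboundary $b$. On the left it is the map $b'$ dual to \eqref{diff}. For a simplex $\sigma$ put $u_\sigma:=\prod_{v\in\sigma}(v-1)$. The factors commute, $u_\sigma$ acts bijectively on $N$, and $u_{t\sigma}=tu_\sigma t^{-1}$ for $t\in\pi$. Thus $(uf)(\sigma):=u_\sigma f(\sigma)$ defines an automorphism of each group of equivariant cochains. If $\sigma_i$ is the face of $\sigma$ opposite to $v_i$, then
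\[
(b'uf)(\sigma)=\sum_i(-1)^i(v_i-1)u_{\sigma_i}f(\sigma_i)=u_\sigma\,(bf)(\sigma).
\]
So $u$ is an isomorphism of complexes.
\end{proof}

For finite $L$, the dimension of $B_L$ was studied by Leary and Saadeto\u{g}lu \cite{LS}. We need the following version for infinite complexes.

\begin{prop}\label{bb}
Let $L$ be a flag complex of dimension $d\ge2$ with $H_d(L)=0$, and put $W:=H_{d-1}(L)$. If $\Ext^1_\ZZ(W,M)=0$ for every $R$-module $M$, then $\cd_RB_L=d$. Otherwise $\cd_RB_L=d+1$.
\end{prop}

\begin{proof}
A $d$-simplex spans a subgroup $\ZZ^{d+1}\subset A_L$, which meets $B_L$ in $\ZZ^d$. So $d\le\cd_RB_L\le d+1$, and we have to decide whether $H^{d+1}(B_L;-)$ vanishes on $RB_L$-modules. By universal coefficients, $H^d(L;N)=\Ext^1_\ZZ(W,N)$ for every abelian group $N$.

Apply \ref{halves} and \ref{res} with $\pi$ trivial, $G=A_L$ and $K=B_L$. For an $RB_L$-module $M$, the sequence \eqref{aug} and Lemmas \ref{invert} and \ref{rescale} give
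\[
H^{d+1}(A_L;M^\pm)\cong H^d(L;M^\pm)\cong\Ext^1_\ZZ(W,M^\pm).
\]
The functor $H^{d+1}(A_L;-)$ is right exact. By \eqref{cut}, $H^{d+1}(B_L;M)$ is a quotient of the sum of these two groups. This proves the first assertion.

Now let $M$ be an $R$-module with trivial action. Then $\Coind M=\prod_\ZZ M$, and all the vertices act by the same shift $s$. By \eqref{diff}, the last differential of the complex computing $H^*(A_L;\Coind M)$ is the simplicial coboundary composed with $s-1$. Since $s-1$ is surjective on $\prod_\ZZ M$, we get
\[
H^{d+1}(B_L;M)\cong H^d\Bigl(L;\prod_\ZZ M\Bigr)\cong\prod_\ZZ\Ext^1_\ZZ(W,M).
\]
The second assertion follows.
\end{proof}

\section{Examples with the best possible finiteness}

Throughout this section we fix integers $d\ge2$ and $q\ge2$. When $L$ is a telescope with homology $\ZZ[1/q]$, Proposition \ref{bb} gives an infinitely generated group with the dimensions we want. We will extend it by $\ZZ$ in such a way that it becomes of type $\TF_{d-1}$ while its dimension does not grow over any ring.

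\begin{para}\label{torus}\textbf{A periodic telescope.}
Take three of the complexes of \ref{blocks}, indexed by $\ZZ/3$:
\[
T_0=P(q),\qquad T_1=P(1),\qquad T_2=P(1).
\]
Glue the exit of $T_i$ to the entrance of $T_{i+1}$. Denote the union by $T$ and the sphere $T_i\cap T_{i+1}$ by $S_i$. We pass to barycentric subdivisions without changing notation. Then $T$ is flag, and the $T_i$ and $S_i$ are full subcomplexes.

Let $L$ be the infinite cyclic cover of $T$ obtained by unwinding this cycle of blocks. It is a barycentric subdivision, so it is flag. It is a chain of blocks $L_j\cong T_{j\bmod3}$, $j\in\ZZ$, and every finite segment of the chain is homotopy equivalent to its last exit. Hence the reduced homology of $L$ is $\ZZ[1/q]$, concentrated in degree $d-1$. One of the two generators of the deck group acts on it as multiplication by $q$. Call this generator $t$, and put $\Lambda:=\ZZ[t^{\pm1}]$. The non-zero homology modules of $L$ are
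\begin{equation}\label{homL}
H_0(L)\cong\Lambda/(t-1),\qquad H_{d-1}(L)\cong\Lambda/(t-q).
\end{equation}
We set $G:=A_L\rtimes\langle t\rangle$.
\end{para}

\begin{para}\label{cube}\textbf{A finite cube complex.}
Form the cube complex
\[
X:=\Bigl(\,\coprod_i\Sal(T_i)\ \sqcup\ \coprod_i\Sal(S_i)\times[0,1]\Bigr)\Big/\!\sim,
\]
where $\Sal(S_i)\times\{0\}$ is glued to its copy in $\Sal(T_i)$, and $\Sal(S_i)\times\{1\}$ to its copy in $\Sal(T_{i+1})$. It has three vertices $x_i$. They are joined by edges $e_i$, from $x_i$ to $x_{i+1}$, which form a circle onto which $X$ retracts.

The corresponding infinite cyclic cover of $X$ is a chain of the spaces $\Sal(L_j)$ joined by cylinders. By van Kampen's theorem, its fundamental group is the amalgam of the groups $A_{L_j}$ along the groups $A_{L_j\cap L_{j+1}}$. Every edge of $L$ lies in a block, so this amalgam is $A_L$. Conjugation by the loop $e_0e_1e_2$ permutes its generators by $t$ or $t^{-1}$. Therefore $\pi_1X\cong G$.

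Let $\widehat T$ be obtained from $T$ by attaching a cone $c_i*S_i$ for each $i$. It is flag, because the $S_i$ are full and no two of the $c_i$ are adjacent. There is a combinatorial map
\[
\iota\colon X\lto\Sal(\widehat T)
\]
which is the inclusion on each $\Sal(T_i)$ and maps $\Sal(S_i)\times[0,1]$ onto $\Sal(c_i*S_i)=\Sal(S_i)\times S^1$. Compose $\iota_*$ with the homomorphism $A_{\widehat T}\to\ZZ$ that sends every vertex to $1$. We obtain an epimorphism $\phi\colon G\to\ZZ$ such that $\phi(v)=1$ for every vertex $v$ of $L$, and $\phi(t)=\pm3$. Our group is
\[
K=K(d,q):=\ker\phi .
\]
Note that $K\cap A_L=B_L$.
\end{para}

\begin{lem}\label{finite}
The complex $X$ is aspherical and $G$ embeds in $A_{\widehat T}$. The group $K$ is of type $\TF_{d-1}$.
\end{lem}

\begin{proof}
The map $\iota$ embeds the link of $x_i$ in the link of $\Sal(\widehat T)$. The vertices of the image are $c_i^+$, $c_{i-1}^-$ and the $v^\pm$ with $v\in T_i$. A simplex of $\widehat T$ with vertices in $T_i\cup\{c_i,c_{i-1}\}$ lies in $T_i$, in $c_i*S_i$ or in $c_{i-1}*S_{i-1}$, because $T_i$ is full. So the image is a full subcomplex, and the first assertion follows from \ref{raag}\,(1).

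Consider the map $\Sal(\widehat T)\to\RR/\ZZ$ given on each torus by the sum of the coordinates. Compose it with $\iota$ and lift the result to $h\colon\widetilde X\to\RR$. The function $h$ is $\phi$-equivariant and affine on cubes, and it increases by $1$ along each oriented edge. At a vertex over $x_i$ its ascending and descending links are, respectively,
\[
T_i\cup(c_i*S_i)\qquad\text{and}\qquad T_i\cup(c_{i-1}*S_{i-1}).
\]
The first is contractible, since $S_i$ is the exit of $T_i$. The second is homotopy equivalent to the mapping cone of a self-map of $S^{d-1}$ of degree $q$ or $1$, so it is $(d-2)$-connected. Now apply \ref{raag}\,(2).
\end{proof}

\begin{lem}\label{shift}
Suppose that $V(q)$ is open in $\spec R$. For every $RK$-module $M$ and every $i$ there is a natural isomorphism
\[
H^i(K;M)\cong H^{i+1}(G;RG\otimes_{RK}M).
\]
\end{lem}

\begin{proof}
By \eqref{cut} it is enough to prove that $H^*(G;N)=0$ for $N=M^+$ and $N=M^-$. By Corollary \ref{open} we may assume that $q$ is invertible or nilpotent in $R$. As $\phi(t)\ne0$, Lemma \ref{invert} shows that $t-1$, $t-q$ and all the $v-1$ act bijectively on $N$.

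From \eqref{homL} we deduce that $\Ext^*_\Lambda(H_j(L),N)=0$ for all $j$. Since $C_\bullet(L)$ is a bounded complex of free $\Lambda$-modules, the universal coefficient spectral sequence shows that $\Hom_\Lambda(C_\bullet(L),N)$ is acyclic. Thus $\Ext^*_{\ZZ G}(J,N)=0$ by Lemma \ref{rescale}. We also have
\[
\Ext^*_{\ZZ G}(\ZZ[G/\langle t\rangle],N)=H^*(\langle t\rangle;N)=0,
\]
because $t-1$ is bijective on $N$. The sequence \eqref{aug} gives $H^*(G;N)=0$.
\end{proof}

\begin{thm}\label{main}
For all $d\ge2$ and $q\ge2$, the group $K=K(d,q)$ is a subgroup of type $\TF_{d-1}$ of a finitely generated right-angled Artin group. For every ring $R$,
\[
\cd_RK=
\begin{cases}
d&\text{if $V(q)$ is open in $\spec R$,}\\
d+1&\text{otherwise.}
\end{cases}
\]
In the first case $K$ is of type $\FP(R)$. In particular, $\cd_kK=d$ for every field $k$, while $\cd_\ZZ K=d+1$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{finite}. From $B_L\subset K\subset G$ and \ref{res} we get
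\[
\cd_RB_L\le\cd_RK\le d+1 .
\]
By Proposition \ref{bb} and Corollary \ref{open}, the left-hand side is $d$ if $V(q)$ is open, and $d+1$ otherwise. This settles the second case.

In the first case, Lemma \ref{shift} gives $H^{d+1}(K;M)\cong H^{d+2}(G;RG\otimes_{RK}M)=0$ for every $M$, so $\cd_RK=d$. The cohomology of $G$ commutes with filtered colimits, because $X$ is a finite classifying space. By Lemma \ref{shift} the same holds for the cohomology of $K$ on $RK$-modules. Hence $K$ is of type $\FP(R)$ by \ref{dim}.
\end{proof}

\begin{cor}\label{sharp}
Let $n,d\ge0$ be integers. The following are equivalent:
\begin{enumerate}
\item There is a group $\Gamma$ of type $\FP_n$ with $\delta_\ZZ(\Gamma)=d<\cd_\ZZ\Gamma$.
\item There is a group $\Gamma$ of type $\TF_n$ with $\cd_k\Gamma=d$ for every field $k$ and $\cd_\ZZ\Gamma=d+1$.
\item $d\ge2$ and $n<d$.
\end{enumerate}
\end{cor}

\begin{proof}
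Theorem \ref{main} gives (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) is clear. Assume (1). By Theorem \ref{detect}, $n<d$. The group $\Gamma$ is torsion-free, because it has finite dimension over every $\FF_p$. By Dunwoody's theorem \cite{Du}, a group of dimension at most one over $\QQ$ acts on a tree with finite stabilizers. So if $d\le1$, then $\Gamma$ is free and its dimension does not depend on the ring, contrary to (1).
\end{proof}

\begin{cor}
There is a finitely presented group of dimension $3$ over every field and of dimension $4$ over $\ZZ$. If a finitely presented group has dimension at most $3$ over $\ZZ$, this dimension is attained over some field.
\end{cor}

\begin{proof}
Take $n=2$ in Corollary \ref{sharp}.
\end{proof}

\begin{rem}
Since $K$ is of type $\FP(k)$ for every field $k$, the finiteness hypothesis of Theorem \ref{detect} cannot be replaced by one over the residue fields.
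\end{rem}

\section{Failure of detection by local rings}

The group $K(d,q)$ has dimension $d+1$ over $\ZZ_{(p)}$ when $p$ divides $q$. To obtain examples that no local ring detects, we use telescopes that are not periodic. The price is two extra dimensions.

\begin{para}\label{sapir}\textbf{Embeddings that control the dimension.}
Sapir \cite{Sa} proved that a finitely generated group with an aspherical recursive presentation embeds in a group with an aspherical finite presentation. We will combine this with Higman's ``rope trick'' \cite{Hi}, \cite[\S IV.7]{LySch}.

We also use some standard estimates. If $\Gamma$ is an HNN extension of $H$ along a subgroup $E$, the Mayer--Vietoris sequence gives
\[
\cd_RH\le\cd_R\Gamma\le\max(\cd_RH,\ \cd_RE+1).
\]
The dimension of a direct product is at most the sum of the dimensions of the factors, and $\cd_R(\ZZ^2\times H)=\cd_RH+2$.
\end{para}

\begin{lem}\label{rope}
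Let $H$ be a non-trivial finitely generated torsion-free group with solvable word problem. There is a finitely presented group $\Gamma$ such that $\cd_R\Gamma=\cd_RH+2$ for every ring $R$.
\end{lem}

\begin{proof}
Write $H=F/N$ with $F$ free on a finite set $Y$. Because the word problem is solvable, the shortlex transversal of $N$ is computable, and the associated Schreier basis $\mathcal B$ of $N$ is recursive. Denoting a second copy of $F$ by primes, the double $E:=F*_NF'$ has the recursive presentation
\[
\langle\, Y,Y'\mid w=w'\ \ (w\in\mathcal B)\,\rangle .
\]
Its presentation complex is obtained by collapsing an arc in the double mapping cylinder of two $\pi_1$-injective maps of graphs, so it is aspherical. By Sapir's theorem, $E$ embeds in a finitely presented group $U$ with $\cd_\ZZ U\le2$. Replacing $U$ by $U*\ZZ^2$, we may assume that it contains $\ZZ^2$. Then
\[
\cd_R(U\times H)=\cd_RH+2\ge3 .
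\]

Let $\psi\colon E\to H$ be the quotient map on $F$ and the trivial map on $F'$. Form the HNN extension
\[
\Gamma:=\langle\, U\times H,\ z\mid z(x,1)z^{-1}=(x,\psi(x))\ \ (x\in E)\,\rangle .
\]
Since $\cd_RE\le2$, we have $\cd_R\Gamma=\cd_R(U\times H)$.

To see that $\Gamma$ is finitely presented, denote by $\bar y$, $y\in Y$, the generators of $H$. Keep the finitely many relations of $U$, the relations saying that the $\bar y$ commute with the generators of $U$, and the relations $zyz^{-1}=y\bar y$ and $zy'z^{-1}=y'$. For $w\in N$ these imply $zwz^{-1}=w\bar w$ and $zw'z^{-1}=w'$. But $w=w'$ in $U$, so $\bar w=1$. Thus the relations of $H$ follow from the ones we kept.
\end{proof}

\begin{thm}\label{computable}
Let $\mathbf q$ be a computable sequence of positive integers. There is a finitely presented group $\Gamma_{\mathbf q}$ with the following property. If, for each $n$, the chain of ideals $q_n\cdots q_jR$, $j\ge n$, is eventually constant, then $\cd_R\Gamma_{\mathbf q}=4$. For every other ring $R$ we have $\cd_R\Gamma_{\mathbf q}=5$.
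\end{thm}

\begin{proof}
Take $d=2$ in \ref{blocks}, using a polygon with $3m$ sides as the sphere $\Sigma$ in $P(m)$. Let $L$ be the barycentric subdivision of the telescope of $\mathbf q$, and put $B:=B_L$. By Proposition \ref{bb} and Lemma \ref{bass}, $\cd_RB$ is $2$ if the chains are eventually constant and $3$ otherwise.

Adjacency in $L$ is decidable. A word in the vertices lies in the right-angled Artin group of a finite full subcomplex, which is a retract of $A_L$. So the word problem in $A_L$ is solvable. Enumerate effectively the words of exponent sum zero as $g_0,g_1,\dots$; they represent all the elements of $B$. As in the embedding theorem of Higman, Neumann and Neumann \cite[\S IV.3]{LySch}, put
\[
H:=\langle\, B*F(a,b),\ s\mid s(b^{-n}ab^n)s^{-1}=g_na^{-n}ba^n\ \ (n\ge0)\,\rangle .
\]
Each of the families $\{b^{-n}ab^n\}$ and $\{g_na^{-n}ba^n\}$ projects to a free basis of a subgroup of $F(a,b)$. Hence $H$ is an HNN extension along a free group. It is torsion-free, it is generated by $a$, $b$ and $s$, and $\cd_RH=\cd_RB$ by \ref{sapir}.

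We can decide whether an element of $B*F(a,b)$ belongs to one of the two associated subgroups, and if so write it in the given basis. Indeed, Schreier rewriting of its projection to $F(a,b)$ produces at most one candidate expression, which we test using the word problem of $B*F(a,b)$. By Britton's lemma, $H$ has solvable word problem. Now apply Lemma \ref{rope}.
\end{proof}

\begin{cor}\label{nonlocal}
There is a finitely presented group that has dimension $4$ over every semilocal ring and dimension $5$ over $\ZZ[1/m]$ for every $m\ge1$.
\end{cor}

\begin{proof}
Let $\mathbf q$ be the sequence of all prime numbers. In a semilocal ring all but finitely many of them are units, so the chains of Theorem \ref{computable} are eventually constant. In $\ZZ[1/m]$ they are not.
\end{proof}

\begin{cor}\label{rings}
For a commutative ring $R$ the following are equivalent:
\begin{enumerate}
\item $\cd_RG=\delta_R(G)$ for every group $G$.
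\item $\cd_RG=\delta_R(G)$ for every finitely presented group $G$.
\item $R$ has locally constant characteristic.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{bound} gives (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) is clear. Assume (2) and take $q_n=n+1$. Over a field every chain of ideals is eventually constant, so $\delta_R(\Gamma_{\mathbf q})=4$. Hence $\cd_R\Gamma_{\mathbf q}=4$, and the chain $j!\,R$ is eventually constant. Let $m\ge1$ be a factorial that generates its final value. Then $m$ is divisible in $R$ by every positive integer. In particular $m=cm^2$ for some $c\in R$, so $e:=cm$ is idempotent and $mR=eR$. The factor $eR$ is a $\QQ$-algebra, and $(1-e)R$ is annihilated by $m$. This is (3).
\end{proof}

\begin{thebibliography}{LySch}

\bibitem[AJS]{AJS} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and M. J. Souto Salorio, \emph{Bousfield localization on formal schemes}, J. Algebra \textbf{278} (2004), 585--610.

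\bibitem[Au]{Au} M. Auslander, \emph{On the dimension of modules and algebras III. Global dimension}, Nagoya Math. J. \textbf{9} (1955), 67--77.

\bibitem[Ba]{Ba} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem[BB]{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[Bi]{Bi} R. Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem[CD]{CD} R. Charney and M. W. Davis, \emph{Finite $K(\pi,1)$s for Artin groups}, Prospects in topology, Ann. of Math. Stud. \textbf{138}, Princeton Univ. Press, 1995, 110--124.

\bibitem[DL]{DL} W. Dicks and I. J. Leary, \emph{On subgroups of Coxeter groups}, Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. \textbf{252}, Cambridge Univ. Press, 1998, 124--160.

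\bibitem[Du]{Du} M. J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem[Fi]{Fi} S. P. Fisher, \emph{On the cohomological dimension of kernels of maps to $\ZZ$}, arXiv:2403.18758.

\bibitem[FHL]{FHL} S. P. Fisher, S. Hughes and I. J. Leary, \emph{Homological growth of Artin kernels in positive characteristic}, arXiv:2212.03187.

\bibitem[FIK]{FIK} S. P. Fisher, G. Italiano and D. Kielak, \emph{Virtual fibring of Poincar\'e-duality groups}, arXiv:2506.14666.

\bibitem[HW]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[Hi]{Hi} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem[Jo]{Jo} S. J\o ndrup, \emph{On finitely generated flat modules}, Math. Scand. \textbf{26} (1970), 233--240.

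\bibitem[KM]{KM} P. H. Kropholler and A. Martino, \emph{Graph-wreath products and finiteness conditions}, arXiv:1407.0302.

\bibitem[Kr]{Kr} R. Kropholler, \emph{Constructing groups of type $FP_2$ over fields but not over the integers}, arXiv:2102.13509.

\bibitem[La]{La} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Math. \textbf{189}, Springer, 1999.

\bibitem[LS]{LS} I. J. Leary and M. Saadeto\u{g}lu, \emph{The cohomology of Bestvina--Brady groups}, Groups Geom. Dyn. \textbf{5} (2011), 121--138.

\bibitem[LySch]{LySch} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Ne]{Ne} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Sa]{Sa} M. Sapir, \emph{A Higman embedding preserving asphericity}, J. Amer. Math. Soc. \textbf{27} (2014), 1--42.

\end{thebibliography}

\end{document}
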